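# Exponential gaps without equidistribution: a short proof by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aistleitner, Hauke and Zafeiropoulos proved that a sequence in the unit interval can have exponentially distributed gaps without being uniformly distributed. We give a short proof. Take a random sequence and, in each dyadic block, sort the terms whose two neighbours both come from earlier blocks. This leaves the law of the gaps unchanged at every stage, but destroys uniform distribution.

## 1. The result

Identify $[0,1)$ with the circle $\mathbb R/\mathbb Z$. The first $N$ terms of a sequence $x=(x_n)$ cut the circle into $N$ arcs. Their lengths are the *gaps* at stage $N$, and they form a multiset $\mathcal G_N(x)$. Let $G_N(x;s)$ be the number of these gaps that are at most $s/N$. The sequence has *exponential gaps* if
$$\lim_{N\to\infty}\frac{G_N(x;s)}{N}=1-e^{-s}\qquad\text{for all } s>0 .$$

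Poissonian pair correlations imply uniform distribution, as shown by Aistleitner, Lachmann and Pausinger [2] and by Grepstad and Larcher [3]. The main theorem of [1] says that exponential gaps do not.

**Theorem A** (Aistleitner, Hauke and Zafeiropoulos [1, Theorem 2]). *There is a sequence in $[0,1]$ that has exponential gaps and is not uniformly distributed.*

The proof in [1] is the only one I know of. It rounds a random sequence to finer and finer grids to create many equal gaps. It then swaps intervals of equal length so as to move points into the left half. The verification takes seven lemmas and an inductive choice of rapidly growing scales.

I keep from [1] the idea of modifying a random sequence on blocks $(M,2M]$ in favour of the left half. The new idea is to preserve only the *law* of the gaps at each stage, which can be done just by reordering the terms. No rounding, interval exchanges or choice of scales is needed.

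**Construction.** Let $y_1=0$, and let $y_2,y_3,\dots$ be independent and uniform in $[0,1)$. Almost surely they are all distinct. For each $M=2,4,8,\dots$, consider the points $y_1,\dots,y_{2M}$ on the circle. Call $y_1,\dots,y_M$ *old* and $y_{M+1},\dots,y_{2M}$ *new*. Call a new point *lonely* if both of its neighbours are old.

> In each block $y_{M+1},\dots,y_{2M}$, permute the lonely terms among themselves so that they appear in increasing order. Leave all other terms in place. Call the resulting sequence $x=(x_n)$.

**Theorem 1.**

(a) *For every $N$, the multisets $\mathcal G_N(x)$ and $\mathcal G_N(y)$ have the same law.*

(b) *Almost surely, $x$ has exponential gaps.*

(c) *Almost surely, as $N\to\infty$ through the values $3\cdot 2^k$,*
$$\frac1N\,\#\{n\le N: x_n<\tfrac12\}\longrightarrow\frac{13}{24}.$$

Parts (b) and (c) give Theorem A. They also show that a rearrangement of almost every random sequence is an example. By (a), the gaps of $x$ are almost surely distinct at every stage, whereas the construction in [1] depends on equal gaps.

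The proof occupies Sections 2 and 3 and uses no result from [1]. The appendix recovers a by-product of the construction in [1] and is not needed for Theorem A.

## 2. Two standard facts

**Spacings are exchangeable** (see [5]). Let $K\ge2$, and let $D_1,\dots,D_K$ be the gaps of $y_1,\dots,y_K$, listed from left to right. Conditionally on the relative order of $y_1,\dots,y_K$, the vector $(D_1,\dots,D_K)$ is uniform on the simplex $\{d_i\ge0,\ \sum d_i=1\}$. Indeed, once the order is fixed, the map from $(y_2,\dots,y_K)$ to the gaps is an affine bijection onto the interior of this simplex.

In particular, the conditional law of $(D_1,\dots,D_K)$ is invariant under permutations, and
$$\mathbb P(D_i>t)=\mathbb P(D_1>t)=(1-t)^{K-1}\qquad(0\le t\le1).\tag{1}$$

**Local counts are concentrated.** McDiarmid's inequality [4] states the following. If $Z$ is a function of at most $K$ independent random variables, and changing any one of them changes $Z$ by at most $c$, then $\mathbb P(|Z-\mathbb EZ|\ge t)\le2\exp(-2t^2/(c^2K))$ for all $t>0$.

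Call $Z$ a *local count* if it is the number of $n\le K$ satisfying a condition that involves only the indices and positions of $y_n$ and of its two neighbours among $y_1,\dots,y_K$. (Break ties by index.) Moving one point affects the condition for at most five points: itself, its two former neighbours and its two new neighbours. So every local count satisfies
$$\mathbb P\big(|Z-\mathbb EZ|\ge K^{2/3}\big)\le2\exp\big(-\tfrac{2}{25}K^{1/3}\big).\tag{2}$$
The right side is summable over $K$.

## 3. Proof of Theorem 1

**(a)** The case $N\le2$ is trivial. Otherwise, choose $M\in\{2,4,8,\dots\}$ with $M<N\le2M$, and put
$$X=\{x_1,\dots,x_N\},\qquad Y=\{y_1,\dots,y_N\}.$$
Both are subsets of $\{y_1,\dots,y_{2M}\}$. They both contain all the old points, they contain the same non-lonely new points, and they contain the same *number* of lonely points.

Condition on the relative order of $y_1,\dots,y_{2M}$, and let $D_1,\dots,D_{2M}$ be the gaps of these points from left to right. The order determines which points are lonely and which points belong to $X$ and to $Y$. Hence the gaps of $X$ are the sums $\sum_{i\in R}D_i$, where $R$ ranges over a *nonrandom* partition $P_X$ of $\{1,\dots,2M\}$ into runs of consecutive integers. Define $P_Y$ in the same way.

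Consider a lonely point, lying between $D_i$ and $D_{i+1}$. Its two neighbours belong to both $X$ and $Y$. It therefore gives the two runs $\{i\},\{i+1\}$ if it is present, and the single run $\{i,i+1\}$ if it is absent. These pairs $\{i,i+1\}$ are disjoint, because no two lonely points are neighbours. The partitions $P_X$ and $P_Y$ agree outside these pairs, and they split the same number of the pairs.

Thus some permutation of $\{1,\dots,2M\}$ carries $P_X$ to $P_Y$. By exchangeability, $\mathcal G_N(x)$ and $\mathcal G_N(y)$ have the same conditional law. Averaging over the order proves (a).

**(b)** Fix $s>0$. Counting each gap at its left endpoint shows that $G_N(y;s)$ is a local count. By (1), for $N>s$,
$$\frac{\mathbb E\,G_N(y;s)}{N}=1-\Big(1-\frac sN\Big)^{N-1}\longrightarrow1-e^{-s}.$$
By (a), $G_N(x;s)$ has the same law as $G_N(y;s)$. So it has the same mean and also satisfies (2), with $K=N$. The first Borel–Cantelli lemma, which needs no information about the joint law for different $N$, gives $G_N(x;s)/N\to1-e^{-s}$ almost surely. Almost surely this holds for all rational $s>0$ at once, and then for all $s>0$ by monotonicity.

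**(c)** Let $N=3M/2$. Call an index $n\in(M,2M]$ *early* if $n\le N$, and *late* otherwise. Among the lonely terms $y_n$ of this block, let

- $A$ be the number with $n$ early and $y_n\ge\frac12$;
- $B$ be the number with $n$ late and $y_n<\frac12$;
- $C$ be the number with $n$ early and $y_n<\frac12$.

Of the places occupied by lonely terms, the first $A+C$ are the early ones. After sorting, the first $B+C$ are the ones holding values below $\frac12$. Therefore
$$\#\{n\le N:x_n<\tfrac12\}-\#\{n\le N:y_n<\tfrac12\}=\min(A+C,B+C)-C=\min(A,B).\tag{3}$$

All cyclic orders of $y_1,\dots,y_{2M}$ are equally likely. So a given new point is lonely with probability
$$\binom M2\Big/\binom{2M-1}2=\frac{M}{4M-2}.$$
The reflection $t\mapsto-t$ of the circle preserves the law of $y$, preserves loneliness and swaps the two halves. Hence
$$\mathbb EA=\mathbb EB=\frac M2\cdot\frac12\cdot\frac M{4M-2}=\frac M{16}+O(1).$$

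Both $A$ and $B$ are local counts, with $K=2M$. By (2) and Borel–Cantelli, almost surely
$$\min(A,B)=\frac M{16}+o(M)=\frac N{24}+o(N).$$
By the strong law of large numbers, $\#\{n\le N:y_n<\frac12\}=N/2+o(N)$ almost surely. Now (3) gives the limit $\frac12+\frac1{24}=\frac{13}{24}$.

This proves Theorem 1, and with it Theorem A. $\blacksquare$

## Appendix. Two sequences with identical gaps

It is remarked in [1], after the statement of Theorem A, that the example given there has exactly the same gaps as some uniformly distributed sequence. This also follows by sorting, if we borrow the idea of rounding from [1].

**Proposition 2.** *There are sequences $z$ and $w$ with exponential gaps and with $\mathcal G_N(z)=\mathcal G_N(w)$ for all $N$, such that $z$ is uniformly distributed and $w$ is not.*

*Proof.* Put $z_1=0$. For $M=2^k$ with $k\ge0$, and $M<n\le2M$, let $z_n$ be the multiple of $1/q_M$ on the circle nearest to $y_n$, where $q_M=2^{\lfloor9k/8\rfloor}$. Then $y_n=z_n+e_n \pmod 1$ with $|e_n|<3n^{-9/8}$. In particular, $z$ is almost surely uniformly distributed.

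Order coincident points $z_n$ by $e_n$, and then by index. Neighbours, lonely points and local counts now make sense for $z$, and (2) holds for the same reason as before.

The *shape* of a lonely point is the unordered pair of gaps adjacent to it among $z_1,\dots,z_{2M}$. Obtain $w$ from $z$ by sorting, in each block, the lonely terms of each shape separately. A lonely point of shape $\{a,b\}$ gives the gaps $a,b$ if it is present and the gap $a+b$ if it is absent. So $\mathcal G_N(w)=\mathcal G_N(z)$ for all $N$.

*The gaps are exponential.* The proof of (b) shows that $y$ almost surely has exponential gaps. Call $n\le K$ *bad* if $n\le K^{17/18}$, or if $y_n$ is an endpoint of a gap of $y_1,\dots,y_K$ of length at most $6K^{-17/16}$. Then only $o(K)$ indices are bad.

The remaining points are more than $6K^{-17/16}$ apart, and rounding moves them by less than $3K^{-17/16}$. So they keep their cyclic order. Discard the bad indices and their neighbours in both configurations. The other $K-o(K)$ indices have the same neighbours before and after rounding, and their adjacent gaps change by $o(1/K)$. Hence $z$ has exponential gaps, and so does $w$.

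*The sequence $w$ is not uniformly distributed.* Define $A_\tau$ and $B_\tau$ as in (c), but counting the lonely terms of $z$ of shape $\tau$. By the previous paragraph with $K=2M$, rounding changes the loneliness of only $o(M)$ points. Since $y$ is uniformly distributed, it moves only $o(M)$ points from one half to the other. So almost surely
$$\sum_\tau A_\tau=A+o(M)=\frac M{16}+o(M).$$

Reflect the circle and reverse the indices in the block. This preserves the law of $y$ and turns $A_\tau$ into $B_\tau$, apart from late terms with $z_n\in\{0,\frac12\}$. The expected number of these is $M/q_M\le1$, so $|\mathbb EA_\tau-\mathbb EB_\tau|\le1$. All gaps are multiples of $1/q_M$, so there are at most $(q_M+1)^2$ shapes. By (2), a union bound and Borel–Cantelli, almost surely $\max_\tau|A_\tau-B_\tau|=O(M^{2/3})$.

Only $O(k^2M^{1/4})$ shapes have both gaps at most $k/M$. At most $M/k$ lonely points have any other shape, because the gaps sum to $1$. Therefore
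$$\sum_\tau\min(A_\tau,B_\tau)=\sum_\tau A_\tau+O\big(k^2M^{11/12}+M/k\big)=\frac M{16}+o(M).$$
Applying the count (3) to each shape shows that the proportion of $w_1,\dots,w_{3M/2}$ in $[0,\frac12)$ tends to $13/24$ almost surely. $\blacksquare$
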